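# Inferring neuronal couplings from a single nonstationary recording using a minimax-optimal screening procedure

Claude

*Autonomous unpublished manuscript*

## Abstract

Large-scale recordings allow us to ask which neurons are directly coupled, but external drive, collective modes and unrecorded cells can corrupt the answer. Terada, Obuchi, Isomura and Kabashima screen the couplings of a kinetic Ising model against time-shuffled surrogates. Their procedure assumes stationary data without dominant collective modes, and it has no error guarantee. We give a procedure that needs neither assumption and prove that its error is of optimal order. It has two steps: (1) grouping nearby time bins in which the neighbourhood of a neuron pair, both past and future, is in the same state, and (2) computing an odds ratio that cancels polynomial trends within each group. Suppose that $N$ neurons with boundedly many strong connections are observed for $T$ bins, that their unknown inputs have Hölder smoothness $\beta$ on a time scale of $L$ bins, and that weak or hidden connections have total weight at most $\kappa$ per neuron. At any fixed coupling strength, all couplings are then estimated in polynomial time with error of order

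$$\sqrt{\frac{\log N}{T}}+L^{-2\beta}+\kappa^2 .$$

No method can improve any of the three terms. For analytic inputs the middle term becomes $e^{-\Theta(L)}$. We also show that time shuffling can accept an absent coupling with probability tending to one, even for stationary data, and we give a restricted shuffle that is exactly valid.

## 1 Introduction

Spikes can now be recorded from many neurons at once, and a basic use of such data is to reconstruct the signed, directed couplings between them. Statistical physics supplies a standard model for this task, the kinetic Ising model, together with fast inverse formulae (Roudi & Hertz, 2011). Extensions cover hidden neurons (Dunn & Roudi, 2013) and latent states (Ghio & Saad, 2026).

Terada et al. (2020) turned these formulae into a systematic procedure. They choose the bin size by a mutual-information criterion, and they keep an estimated coupling only if it exceeds the estimates obtained from time-shuffled spike trains. Their evidence is numerical and experimental. They exclude data with dominant long-range modes, and they name hidden neurons and time-dependent input as open problems.

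Other work addresses parts of these problems. Time-dependent input can be fitted from repeated trials (Roudi & Hertz, 2011; Tyrcha et al., 2013), or from one recording if a law for its evolution is postulated (Campajola et al., 2020). Rigorous guarantees for learning binary networks from dynamics assume constant fields (Bresler et al., 2018; Hall et al., 2019; Dutt et al., 2021; Gaitonde & Mossel, 2024; Gaitonde et al., 2025). For continuous-time Hawkes processes there are guarantees with varying baselines (Cai et al., 2024; Mossel & Sridhar, 2026). To our knowledge, it has remained unknown how weak a kinetic Ising coupling can be resolved from one recording under unknown, varying input.

The obstacle is feedback. If a drifting input is removed by a local fit, the noise of that fit is correlated with later states of the network, which biases the estimated couplings. The same effect is familiar from dynamic panel data (Nickell, 1981).

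In this paper we determine the resolution limit and give a procedure that attains it. We remove feedback by conditioning on the future of a neuron pair as well as its past. This leaves independent $2\times2$ tables whose common odds ratio determines the coupling. The resulting estimator has a bias that is quadratic in everything it neglects: the roughness of the input, hidden neurons, and errors in the assumed neighbourhood. The last property lets the procedure correct its own neighbourhoods by iteration.

Several ingredients are classical. The conditioning is the coding method of Besag (1974), applied to the space-time graph; related conditioning appears in Honoré and Kyriazidou (2000) and Huang and Janson (2020). Our odds ratio extends that of Mantel and Haenszel (1959). Quadratic bias from differencing, and lower bounds from randomly oscillating means, are known in regression with independent errors (Wang et al., 2008). The initial estimate combines ideas of Klivans and Meka (2017) and Zinkevich (2003).

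## 2 Inference model and methods

### 2.1 Inference model: the driven kinetic Ising model

Consider finitely many neurons with states $s_k(t)=\pm1$ at times $t=0,\dots,T$. Neurons $1,\dots,N$ are recorded, where $N\ge2$, and any others are hidden. The initial law is arbitrary. The Markov dynamics is

$$P(\mathbf s(t+1)\mid \mathbf s(t))=\prod_k\frac{\exp[s_k(t+1)H_k(t)]}{2\cosh H_k(t)},\qquad H_k(t)=h_k(t)+\sum_lJ_{kl}s_l(t). \tag{1}$$

Couplings may be asymmetric, and self-couplings are allowed. Fix an integer $1\le d\le N$ and numbers $\lambda\ge1$, $\kappa\in[0,1]$, $L\ge1$ and $\beta\in(0,\infty]$. For every recorded neuron $i$ we assume the following.

**(A1) Bounded strength.** $\sum_l|J_{il}|\le\lambda$ and $\sum_l|J_{li}|\le\lambda$, where the sums include hidden neurons.

**(A2) Approximate sparsity.** Each of these two sums is at most $\kappa$ after $d$ suitable recorded neurons are left out of it.

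**(A3) Input time scale.** If $\beta<\infty$, put $n=\lceil\beta\rceil-1$. Then $h_i$ extends to a function on $\mathbb R$ with

$$|h_i^{(r)}|\le\lambda L^{-r}\quad(0\le r\le n),\qquad |h_i^{(n)}(t)-h_i^{(n)}(t')|\le\lambda L^{-\beta}|t-t'|^{\beta-n}.$$

If $\beta=\infty$, then $h_i$ extends to a holomorphic function on $|\operatorname{Im}t|<L$ that is real on $\mathbb R$ and bounded by $\lambda$.

The inputs are unknown and deterministic. Random inputs independent of the network's own noise are covered by conditioning. The number of hidden neurons, their inputs and their mutual couplings are unrestricted. We assume neither stationarity nor any bound on the mixing time.

We write $\|\cdot\|_\infty$ for the largest absolute entry over recorded pairs. The letters $C$ and $c$ denote positive constants that depend only on $d,\lambda,\beta$.

### 2.2 Isolating one coupling

Fix recorded neurons $i$ and $j$, possibly equal. Call $t$ a *coded time* if $t\equiv1\pmod3$ and $t\le T-2$. There are $\lfloor T/3\rfloor$ such times. At each of them put

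$$X_t=s_j(t),\qquad Y_t=s_i(t+1).$$

Let $\mathcal G$ be the $\sigma$-field generated by all other spins of the trajectory, including the hidden ones. Define $H_k^{\setminus j}(t)=H_k(t)-J_{kj}s_j(t)$ and

$$\phi(u,v)=\frac12\log\frac{\cosh(u+v)}{\cosh(u-v)}=\frac12\int_{-v}^{v}\tanh(u+z)\,dz .$$

Then $|\phi(u,v)|\le|v|$ and $|\partial_u\phi(u,v)|\le|v|$. For $x=\pm1$, the quantity $\log\cosh(u+vx)$ equals $x\phi(u,v)$ plus a term that does not depend on $x$.

In the probability of the trajectory, $(X_t,Y_t)$ occurs only in the three transitions leading from time $t-1$ to time $t+2$. No other coded pair occurs in these transitions. Hence the pairs are **independent given $\mathcal G$**. Collecting the factors of Eq. (1) that contain $X_t$ or $Y_t$ gives their conditional law:

$$p_t(x,y)\propto\exp(a_tx+b_ty+J_{ij}xy), \tag{2}$$

$$\begin{aligned}
a_t&=H_j(t-1)+\sum_{k\ne i}J_{kj}s_k(t+1)-\sum_k\phi\big(H_k^{\setminus j}(t),J_{kj}\big),\\
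b_t&=H_i^{\setminus j}(t)+\sum_kJ_{ki}s_k(t+2)-\sum_k\phi\big(H_k^{\setminus i}(t+1),J_{ki}\big).
\end{aligned} \tag{3}$$

Both fields are $\mathcal G$-measurable. No denominator in Eq. (1) contains both $X_t$ and $Y_t$, so there is no further $xy$ term. Consequently,

$$\frac{p_t(+,+)\,p_t(-,-)}{p_t(+,-)\,p_t(-,+)}=e^{4J_{ij}} \tag{4}$$

at every coded time, whatever the inputs. By (A1) and (A3) we have $|a_t|,|b_t|\le4\lambda$, so

$$p_t(x,y)\ge p_*:=e^{-18\lambda}/4. \tag{5}$$

### 2.3 Selecting comparable time bins

We observe only one draw from each table, so we need to find times at which the tables are related. Let $K$ be a provisional $N\times N$ coupling matrix. Let $\mathrm{Pa}(k)$ and $\mathrm{Ch}(k)$ index the $d$ largest absolute entries of its $k$th row and $k$th column, respectively. Ties are broken by index.

The *blanket* $B$ of the pair $(i,j)$ consists of the following spins, with $X_t$ and $Y_t$ removed.

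| Time | Neurons |
|---|---|
| $t-1$ | $\mathrm{Pa}(j)$ |
| $t$ | $\mathrm{Pa}(i)\cup\bigcup_{k\in\mathrm{Ch}(j)}\mathrm{Pa}(k)$ |
| $t+1$ | $\mathrm{Ch}(j)\cup\bigcup_{k\in\mathrm{Ch}(i)}\mathrm{Pa}(k)$ |
| $t+2$ | $\mathrm{Ch}(i)$ |

We regard $B$ as a set of pairs (neuron, time offset). It has at most $2d^2+4d$ elements, so it shows at most $G=2^{2d^2+4d}$ spin patterns. For fixed $B$, the pattern at every coded time is $\mathcal G$-measurable.

Choose an integer $q\ge1$ and put $w=48qG$. For each pattern, list the coded times at which it occurs in increasing order, and cut the list into consecutive groups of $2q$ times. Discard any incomplete group, and any group whose first and last times differ by more than $w$.

For $\beta<\infty$ we take $q=\lceil\beta\rceil$. For $\beta=\infty$ we take

$$q=\max\Big\{1,\ \min\big\{\lfloor c_1L/(48G)\rfloor,\ \lceil\log_2T\rceil\big\}\Big\}, \tag{6}$$

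where $c_1=c_1(d,\lambda)$ is the constant of Lemma 2 below.

### 2.4 Estimating and screening relevant couplings

Let $m$ be the number of retained times. Let $Q$ be the $m\times m$ orthogonal projection onto vectors that agree, on each group, with a polynomial in $t$ of degree less than $q$. Each group contributes rank $q$, so $\operatorname{tr}Q=m/2$.

Let $U_{xy}$ be the vector with entries $\mathbf 1\{X_t=x,\,Y_t=y\}$. Define

$$S^+=U_{++}^\top QU_{--},\qquad S^-=U_{+-}^\top QU_{-+},\qquad \Psi(K)_{ij}=\frac14\log\frac{S^+}{S^-}. \tag{7}$$

We clip the last value to $[-\lambda,\lambda]$, and set it to zero unless both $S^\pm$ are positive. For $q=1$, the ratio $S^+/S^-$ is the Mantel–Haenszel estimator.

Starting from the matrix $K^{(0)}$ of Sec. 2.5, we iterate $K^{(r+1)}=\Psi(K^{(r)})$ on the same data. The estimate $\hat J$ is the result after $\lceil\log_2T\rceil$ rounds. We accept a coupling, with the sign of $\hat J_{ij}$, when $|\hat J_{ij}|$ exceeds the error bound of Theorem 1.

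### 2.5 Initial estimate

The iteration needs only a rough starting point. Fix a row $i$ and a small step size $\mu=\mu(d,\lambda)$. Set $\Gamma_1=0\in\mathbb R^N$ and $u_1=0$. For $r=1,\dots,n$, where now $n=\lfloor T/2\rfloor$, let $\mathbf x_r$ be the vector of recorded spins at time $2r-1$, and compute

$$\begin{aligned}
\theta_{r,l}&=-\lambda\,\frac{\sinh(\mu\Gamma_{r,l})}{\sum_{l'=1}^N\cosh(\mu\Gamma_{r,l'})},&
g_r&=\tanh(\theta_r\cdot\mathbf x_r+u_r)-s_i(2r),\\
\Gamma_{r+1}&=\Gamma_r+g_r\mathbf x_r,&
u_{r+1}&=\operatorname{clip}_{[-\lambda,\lambda]}(u_r-\mu g_r).
\end{aligned} \tag{8}$$

Row $i$ of $K^{(0)}$ is the average of the $\theta_r$, or zero if $n=0$.

For fixed $d$, the whole procedure takes $O(N^2Tq^2\log T)$ arithmetic operations. The estimator does not use $\kappa$, and for $\beta<\infty$ it does not use $L$.

## 3 Results

### 3.1 Main result: the resolution limit

For $\beta<\infty$ put $\rho_+=\rho_-=L^{-2\beta}$. For $\beta=\infty$ put $\rho_+=e^{-c_1L/(48G)}$ and $\rho_-=e^{-4\pi L}$.

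**Theorem 1.** *There is $C_0=C_0(d,\lambda,\beta)$ such that, under (A1)–(A3), for all $T\ge1$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,*

$$\|\hat J-J\|_\infty\le C_0\varepsilon,\qquad \varepsilon=\sqrt{\frac{\log(N/\alpha)}T}+\rho_++\kappa^2 .$$

**Theorem 2.** *For every estimator $\tilde J$ based on the recorded spins, there is a network satisfying (A1)–(A3) for which, with probability at least $3/8$,*

$$\|\tilde J-J\|_\infty\ge c\min\Big\{1,\ \sqrt{\frac{\log N}T}+\rho_-+\kappa^2\Big\}.$$

For finite $\beta$ and fixed $\alpha$, the two bounds match up to a constant, jointly in $N,T,L$ and $\kappa$. For analytic inputs they match up to the constant in the exponent.

On the event of Theorem 1, screening at $C_0\varepsilon$ accepts no absent coupling, assigns no wrong sign, and finds every coupling with $|J_{ij}|>2C_0\varepsilon$. In particular, suppose that all nonzero recorded couplings have magnitude at least $J_{\min}\ge C(\rho_++\kappa^2)$. Then thresholding at $J_{\min}/2$ recovers the signed network with probability at least $1-\alpha$ as soon as

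$$T\ge C\,J_{\min}^{-2}\log(N/\alpha).$$

The networks compared in the proof of Theorem 2 differ in whether a coupling is present, so the lower bound also applies to screening.

### 3.2 Upper bound: proof of Theorem 1

The error never exceeds $2\lambda$. We may therefore assume that $\varepsilon\le c_0$, for a constant $c_0$ as small as we need. Then $T/\log(N/\alpha)$ and $L$ are large and $\kappa$ is small. In particular $T\ge w$, and $w\le c_1L$ when $\beta=\infty$.

**Lemma 1.** *For every blanket and every trajectory, $m\ge T/5$.*

*Proof.* The groups of one pattern occupy disjoint time intervals, so at most $T/w$ of them are longer than $w$. Each pattern also has at most one incomplete group. Hence at most $2qG(1+T/w)\le T/12$ times are discarded. Since $T\ge48$, we get $m\ge T/3-1-T/12\ge T/5$. ∎

**Lemma 2.** *There is $c_1=c_1(d,\lambda)>0$ for which the following holds. Let the blanket be built from a matrix $K$ with $\|K-J\|_\infty\le\delta$. On each retained group, each of the four sequences $p_t(x,y)$ is uniformly within*

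$$\eta=4\lambda(\kappa+2d\delta)+\eta_0$$

*of a polynomial of degree less than $q$. Here $\eta_0=CL^{-\beta}$ for $\beta<\infty$, and $\eta_0=4\cdot2^{-q}$ for $\beta=\infty$.*

*Proof.* We first bound the couplings that the blanket omits. For a recorded neuron $k$, let $A$ be the set of $d$ neurons that (A2) provides for row $k$. The sets $A\setminus\mathrm{Pa}(k)$ and $\mathrm{Pa}(k)\setminus A$ have equal size. For $l$ in the first and $l'$ in the second, $|K_{kl}|\le|K_{kl'}|$, and so $|J_{kl}|\le|J_{kl'}|+2\delta$. Pairing the two sets gives

$$\sum_{l\notin\mathrm{Pa}(k)}|J_{kl}|\le\sum_{l\notin A}|J_{kl}|+2d\delta\le\omega:=\kappa+2d\delta .$$

The same bound holds for column $k$ outside $\mathrm{Ch}(k)$.

Define $\bar a_t$ and $\bar b_t$ by truncating Eq. (3), keeping the true couplings. Restrict the sums over $k$ to $\mathrm{Ch}(j)$ in $a_t$ and to $\mathrm{Ch}(i)$ in $b_t$. Then, in each remaining field $H_k$, including the leading terms, keep only the spins in $\mathrm{Pa}(k)$.

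The leading term and the linear sum each change by at most $\omega$. The omitted $\phi$ terms total at most $\omega$, because $|\phi(u,v)|\le|v|$ for every $u$. This includes all terms with hidden $k$. The remaining $\phi$ terms change by at most $\lambda\omega$ in total, by $|\partial_u\phi|\le|v|$ and (A1). Thus $|a_t-\bar a_t|$ and $|b_t-\bar b_t|$ are at most $4\lambda\omega$.

A probability $p$ in Eq. (2) has derivative of magnitude at most $2p(1-p)\le1/2$ with respect to either field. Truncation therefore changes it by at most $4\lambda\omega$.

Every spin in $\bar a_t$ and $\bar b_t$ belongs to the blanket, and so is constant on a group. On that group the truncated probability has the form

$$f(t)=\Phi\Big(h_j(t-1),\,h_i(t),\,(h_k(t))_{k\in\mathrm{Ch}(j)},\,(h_k(t+1))_{k\in\mathrm{Ch}(i)}\Big).$$

The function $\Phi$ takes values in $(0,1)$. It is jointly real analytic in its $2d+2$ arguments and in $4d+3$ parameters, namely couplings and constant offsets. Arguments and parameters range over a compact set determined by $d$ and $\lambda$.

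Let $\beta<\infty$. By (A3) and the chain rule, $v\mapsto f(Lv)$ has Hölder norm of order $\beta$ at most $C$. On an interval of length $w$, the Taylor polynomial of degree $q-1$ thus has error at most $C(w/L)^\beta$. Here $w$ depends only on $d$ and $\beta$, which gives the claim.

Let $\beta=\infty$. By compactness there is $r_0=r_0(d,\lambda)>0$ such that $\Phi$ is holomorphic and bounded by 2 whenever each argument is within $r_0$ of $[-\lambda,\lambda]$. Cauchy's estimate gives $|h_k'|\le2\lambda/L$ on $|\operatorname{Im}t|\le L/2$. With $c_1=\min\{1/2,\,r_0/(2\lambda)\}$, the function $f$ is therefore holomorphic and bounded by 2 on $|\operatorname{Im}t|<c_1L$. The group lies within $c_1L/2$ of its midpoint. The Taylor remainder about that point is at most $\sum_{r\ge q}2\cdot2^{-r}=4\cdot2^{-q}$. ∎

The next lemma shows that one round of the iteration squares the error.

**Lemma 3.** *There are $C_1=C_1(d,\lambda)$ and $C_2=C_2(d,\lambda,\beta)$ such that, with probability at least $1-\alpha/2$, simultaneously for all matrices $K$,*

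$$\|\Psi(K)-J\|_\infty\le C_1\|K-J\|_\infty^2+C_2\varepsilon. \tag{9}$$

*Proof. Fluctuations.* Fix $i$, $j$ and a blanket $B$, and condition on $\mathcal G$. Then $Q$ is fixed, with $\|Q\|\le1$ and $\|Q\|_F^2\le T$. We use the identity

$$4U^\top QV=(U+V)^\top Q(U+V)-(U-V)^\top Q(U-V).$$

It expresses each $S^\pm$ through two forms $Z^\top QZ$, where $Z$ has independent entries in $[-1,1]$. Write $Z=\nu+\xi$, with $\nu$ its conditional mean. Then

$$Z^\top QZ-E[Z^\top QZ\mid\mathcal G]=2(Q\nu)^\top\xi+\big(\xi^\top Q\xi-E[\xi^\top Q\xi\mid\mathcal G]\big).$$

Since $\|Q\nu\|_2\le\sqrt T$, Hoeffding's inequality bounds the magnitude of the first term by $C\sqrt{Tz}$, except with probability $2e^{-z}$. For independent, centred and bounded entries, the Hanson–Wright inequality (Rudelson & Vershynin, 2013, Theorem 1.1) bounds that of the second by $C(\|Q\|_F\sqrt z+\|Q\|z)$, except with probability $2e^{-z}$.

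There are at most $N^2(4N+1)^{2d^2+4d}$ triples $(i,j,B)$. Take $z=C\log(N/\alpha)\le T$. By a union bound, with probability at least $1-\alpha/2$, every triple satisfies

$$|S^\pm-E[S^\pm\mid\mathcal G]|\le C\sqrt{T\log(N/\alpha)}. \tag{10}$$

The rest of the proof is deterministic on this event. Since $\Psi(K)_{ij}$ depends on $K$ only through $B$, it also covers matrices $K$ computed from the data.

*Bias.* Let $\mathbf p_{xy}$ be the vector with entries $p_t(x,y)$. The indicators $U_{++}$ and $U_{--}$ are never both one at the same time, and different times are conditionally independent. Hence

$$E[S^+\mid\mathcal G]=\sum_{t\ne t'}Q_{tt'}\,p_t(+,+)\,p_{t'}(-,-)=W^+-\mathbf p_{++}^\top(I-Q)\mathbf p_{--}, \tag{11}$$

where $W^+=\sum_t(1-Q_{tt})\,p_t(+,+)\,p_t(-,-)$. The same formula holds for $S^-$, with $W^-$ defined from the cells $(+,-)$ and $(-,+)$.

The weights $1-Q_{tt}$ are nonnegative and sum to $m/2$. Equations (4) and (5) give

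$$W^+=e^{4J_{ij}}W^-,\qquad W^\pm\ge p_*^2m/2 .$$

The projection $I-Q$ annihilates the polynomials of Lemma 2, so $\|(I-Q)\mathbf p_{xy}\|_2\le\sqrt m\,\eta$. The last term of Eq. (11) is the inner product of two such vectors. Its magnitude is therefore at most $m\eta^2$.

*Conclusion.* Together with Eq. (10) and Lemma 1, this yields

$$\Big|\frac{S^\pm}{W^\pm}-1\Big|\le\zeta:=\frac{2\eta^2}{p_*^2}+C\sqrt{\frac{\log(N/\alpha)}T}.$$

If $\zeta\le1/2$, then $|\Psi(K)_{ij}-J_{ij}|\le\zeta$, because $|\log(1+v)|\le2|v|$ for $|v|\le1/2$. Otherwise the error is at most $2\lambda\le4\lambda\zeta$. Finally, with $\delta=\|K-J\|_\infty$,

$$\eta^2\le3\big(64\lambda^2d^2\delta^2+16\lambda^2\kappa^2+\eta_0^2\big).$$

We have $\eta_0^2\le C(\rho_++T^{-2})$, using Eq. (6) when $\beta=\infty$. This proves Eq. (9). ∎

**Lemma 4.** *Let $\beta'=\min\{\beta,1\}$. There is $C_3=C_3(\lambda)$ such that, with probability at least $1-\alpha/2$,*

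$$\|K^{(0)}-J\|_\infty^2\le C_3\Big[\mu+\frac1\mu\Big(\frac{\log N}T+L^{-\beta'}\Big)+\kappa+\sqrt{\frac{\log(N/\alpha)}T}\Big].$$

*Proof.* Let $J_i$ be the recorded part of row $i$, and put

$$v_r=h_i(2r-1),\qquad \Delta_r=(\theta_r-J_i)\cdot\mathbf x_r+u_r-v_r .$$

Then $|g_r|\le2$ and $|\Delta_r|\le4\lambda$. We bound $\sum_rg_r\Delta_r$ from both sides.

Exponential weights with rate $\mu$, for $M$ experts and losses in $[-2,2]$, has regret at most $(\log M)/\mu+2\mu n$ on every loss sequence (Cesa-Bianchi & Lugosi, 2006, Theorem 2.2, rescaled). In Eq. (8), $\theta_r/\lambda$ is the exponentially weighted mean of the $2N$ signed coordinate vectors $e$, with losses $g_r\,e\cdot\mathbf x_r$. Since $\|J_i\|_1\le\lambda$,

$$\sum_rg_r(\theta_r-J_i)\cdot\mathbf x_r\le\lambda\Big(\frac{\log2N}\mu+2\mu n\Big). \tag{12}$$

Clipping cannot increase the distance to $v_r$, so

$$2\mu g_r(u_r-v_r)\le(u_r-v_r)^2-(u_{r+1}-v_r)^2+4\mu^2 .$$

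Replacing $v_r$ by $v_{r+1}$ changes the second square by at most $4\lambda|v_{r+1}-v_r|\le8\lambda^2L^{-\beta'}$, by (A3). Summing over $r$ gives

$$\sum_rg_r(u_r-v_r)\le\frac{2\lambda^2+4\lambda^2nL^{-\beta'}}\mu+2\mu n. \tag{13}$$

Let $\mathcal F_t$ be the history of all neurons up to time $t$, and put $\gamma=\cosh^{-2}(2\lambda)$. The slope of $\tanh$ on $[-2\lambda,2\lambda]$ lies in $[\gamma,1]$, and hidden neurons contribute at most $\kappa$ to $H_i$. Therefore

$$E[g_r\Delta_r\mid\mathcal F_{2r-1}]\ge\gamma\Delta_r^2-4\lambda\kappa .$$

Both $\theta_r$ and $u_r$ are $\mathcal F_{2r-2}$-measurable. Given $\mathcal F_{2r-2}$, the coordinates of $\mathbf x_r$ are independent, with variances at least $\gamma$. Bounding the second moment of $\Delta_r$ below by its variance gives

$$E[g_r\Delta_r\mid\mathcal F_{2r-2}]\ge\gamma^2\|\theta_r-J_i\|_2^2-4\lambda\kappa. \tag{14}$$

By the Azuma–Hoeffding inequality, except with probability $\alpha/(2N)$,

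$$\sum_rE[g_r\Delta_r\mid\mathcal F_{2r-2}]\le\sum_rg_r\Delta_r+8\lambda\sqrt{2n\log(2N/\alpha)} .$$

Insert Eqs. (12)–(14) and divide by $n$. Convexity of the squared norm and a union bound over rows finish the proof. ∎

*Proof of Theorem 1.* Put $\delta_*=1/(2C_1)$ and $\mu=\delta_*^2/(2C_3)$. Choose $c_0$ so small that the bound of Lemma 4 is at most $\delta_*^2$, and $C_2\varepsilon\le\delta_*/2$. Work on the events of Lemmas 3 and 4, and write $\delta_r=\|K^{(r)}-J\|_\infty$.

We have $\delta_0\le\delta_*$. If $\delta_r\le\delta_*$, then Eq. (9) gives $\delta_{r+1}\le\delta_r/2+C_2\varepsilon\le\delta_*$. After $\lceil\log_2T\rceil$ rounds the error is at most $\delta_*/T+2C_2\varepsilon\le C_0\varepsilon$. ∎

### 3.3 Lower bound: proof of Theorem 2

It suffices to treat the three terms separately, since the largest is at least a third of their sum. For $j\ge2$, let $P_{j,\vartheta}$ be the law of the network with no input, a uniform initial state, and the single coupling $J_{1j}=\operatorname{artanh}\vartheta\ge\vartheta$. Under this law the pairs $(s_j(t),s_1(t+1))$, $0\le t<T$, are independent with probabilities $(1+\vartheta xy)/4$. All other recorded spins are independent fair signs. Every $\vartheta$ used below satisfies $\operatorname{artanh}\vartheta\le1\le\lambda$.

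**Finite recording time.** Let $P_0$ be the law with no input and no coupling. The likelihood ratio of $P_{j,\vartheta}$ to $P_0$ is

$$\Lambda_j=\prod_{t=0}^{T-1}\big[1+\vartheta s_1(t+1)s_j(t)\big].$$

Under $P_0$ we have $E\Lambda_j^2=(1+\vartheta^2)^T$, and $E\Lambda_j\Lambda_{j'}=1$ for $j\ne j'$. Take $\vartheta^2=\frac14\min\{1,(\log N)/T\}$. The average $\bar P$ of the $N-1$ alternatives then satisfies

$$\chi^2(\bar P,P_0)=\frac{(1+\vartheta^2)^T-1}{N-1}\le\frac{N^{1/4}-1}{N-1}\le\frac14 .$$

The total variation distance is thus at most $1/4$. For the event $\mathcal E=\{\|\tilde J\|_\infty<\vartheta/2\}$, it follows that $P_0(\mathcal E^c)+\bar P(\mathcal E)\ge3/4$. In one of these networks, the error is at least $\vartheta/2$ with probability at least $3/8$.

**Time-varying input.** Let $z_t$, $t\in\mathbb Z$, be independent fair signs. Take $J=0$ and

$$h_1(t)=az_t,\qquad h_2(t)=az_{t+1},$$

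with all other inputs zero. Give $s_2(0)$ the mean $z_0\tanh a$, and make the other initial spins independent and fair. Given $z$, the spins $s_2(t)$ and $s_1(t+1)$ are independent, each with mean $z_t\tanh a$. Averaging over $z$ therefore yields exactly $P_{2,\vartheta}$ with $\vartheta=\tanh^2a$, for every $T$. The argument above now applies with total variation distance zero.

It remains to choose $a$ so that (A3) holds for every $z$. Interpolate $h_1$ as $a\sum_{r\in\mathbb Z}z_r\psi(t-r)$, and put $h_2(t)=h_1(t+1)$.

For $\beta<\infty$, take a smooth $\psi$ supported in $(-1/2,1/2)$ with $\psi(0)=1$. The derivatives and the Hölder seminorm in (A3) are then at most $Ca$, so $a=cL^{-\beta}$ is admissible.

For $\beta=\infty$, take $\psi(t)=[\sin(\pi t)/(\pi t)]^2$. The series converges locally uniformly in the complex plane. Parseval's identity for $v\mapsto e^{2\pi\mathrm itv}$ on $[-1/2,1/2]$ gives

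$$\sum_r|\psi(t-r)|=\int_{-1/2}^{1/2}e^{-4\pi v\operatorname{Im}t}\,dv\le e^{2\pi|\operatorname{Im}t|}.$$

Hence $a=e^{-2\pi L}$ is admissible. In both cases $\vartheta\ge c\rho_-$.

**Hidden neurons.** Take no input, two hidden neurons $u$ and $v$, and only the couplings $J_{2u}=\kappa$, $J_{vu}=1$ and $J_{1v}=\kappa$. Draw the initial state by applying one step of Eq. (1) to independent fair signs. The spins $s_2(t)$ and $s_1(t+1)$ are then independently corrupted copies of the fair sign $s_u(t-1)$. The recorded law is exactly $P_{2,\vartheta}$ with $\vartheta=\tanh(1)\tanh^2\kappa\ge c\kappa^2$, although no two recorded neurons are coupled. The same argument completes the proof. ∎

## 4 Discussion

### 4.1 Comparison with time shuffling

Shuffling each spike train separately produces data in which all neurons are independent. That hypothesis is much stronger than $J_{ij}=0$, and the difference matters even for stationary data.

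Terada et al. use the mean-field estimate $J^{\mathrm{MF}}=A^{-1}D\Sigma^{-1}$. Here $D$ is the one-step covariance matrix, $\Sigma$ is the equal-time covariance matrix, and $A$ is the diagonal part of $\Sigma$.

**Proposition 1.** *Consider six neurons without input. Neuron 6 drives neurons 1–4, and neurons 1–3 drive neuron 5, all with the same coupling $g>0$. Apply time-shuffle screening to $J^{\mathrm{MF}}$ at the model's own time step, with any fixed number of surrogates. The absent coupling $J_{54}$ is accepted with probability tending to one as $T\to\infty$.*

*Proof.* After two steps the process is stationary and finitely dependent, with zero means. Thus $A\to I$, and row 5 of $J^{\mathrm{MF}}$ converges to the coefficients of the linear regression of $s_5(t+1)$ on $\mathbf s(t)$. The conditional mean of $s_5(t+1)$ is

$$\frac{\tanh3g+\tanh g}4\,(s_1+s_2+s_3)-\frac{3\tanh g-\tanh3g}4\,s_1s_2s_3 .$$

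At equal times, $(s_1,\dots,s_4)$ is independent of $(s_5,s_6)$. Its covariance matrix is $(1-r)I+r\mathbf 1\mathbf 1^\top$, where $r=\tanh^2g$. Its covariances with $s_1s_2s_3$ are $(r,r,r,r^2)$. The regression of $s_1s_2s_3$ therefore puts the coefficient

$$\frac1{1-r}\Big[r^2-\frac{r(3r+r^2)}{1+3r}\Big]=-\frac{2r^2}{1+3r}$$

on $s_4$. Hence

$$J^{\mathrm{MF}}_{54}\to\frac{r^2(3\tanh g-\tanh3g)}{2(1+3r)}>0 .$$

In a surrogate, the empirical covariances between independently permuted trains have mean square $O(1/T)$. So $\Sigma\to I$ and $D_{54}\to0$ in probability, while $D$ stays bounded. Every surrogate estimate of $J_{54}$ therefore tends to zero in probability. ∎

Equation (2) shows how to repair the shuffle. The resulting test works with any statistic and involves no unspecified constant. Like interval jitter (Amarasingham et al., 2012), it allows arbitrary changes of input between prescribed intervals.

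**Proposition 2.** *Suppose that $J_{ij}=0$. Let a fixed blanket $B$ contain the parents of $j$ at time $t-1$, the children of $j$ at time $t+1$, and the other parents of those children at time $t$. Divide the coded times into fixed intervals. Suppose that on each interval $h_j(t-1)$ is constant, as is $h_k(t)$ for every child $k$ of $j$.*

*Generate $M$ surrogates by independent uniform permutations of the $X_t$ among times with the same interval and blanket pattern. For any statistic $F$ of the recording,*

$$\hat p=\frac{1+\#\{\text{surrogates with }F\ge F_{\mathrm{observed}}\}}{M+1}$$

*satisfies $P(\hat p\le\alpha)\le\alpha$ for all $T$ and $\alpha$.*

*Proof.* Condition on $\mathcal G$ and on all $Y_t$. By Eq. (2), the $X_t$ are independent, with laws proportional to $e^{a_tx}$. By Eq. (3), $a_t$ is constant on each set of permuted times. The conditional law is therefore invariant under the permutations used. The recording and its surrogates are exchangeable, which gives the bound. ∎

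The blanket can be learned from an earlier part of the recording. If $\kappa=0$ and $J_{\min}>2C_0\varepsilon$ for that part, the blanket built from $\hat J$ meets the hypothesis on the event of Theorem 1. By the Markov property, Proposition 2 then applies to the later part, at the cost of adding the failure probability of Theorem 1 to the level.

### 4.2 Requirement on the bin size

If the input varies on a physical time scale $\tau_{\mathrm{in}}$ and the model's bin size is $\Delta\tau$, then $L=\tau_{\mathrm{in}}/\Delta\tau$. Take $\kappa=0$, $\beta<\infty$ and $T\gg\log N$. By Theorems 1 and 2, the stationary rate $\sqrt{(\log N)/T}$ is attainable if and only if

$$\frac{\tau_{\mathrm{in}}}{\Delta\tau}\gtrsim\Big(\frac T{\log N}\Big)^{1/(4\beta)} .$$

For analytic inputs, a ratio of order $\log(T/\log N)$ is necessary and sufficient. Such an input may change completely within a logarithmic number of bins, and differently for every neuron, without affecting the rate.

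### 4.3 Comparison to other guarantees

The closest rigorous result for the dynamics (1) is that of Hall et al. (2019), which treats sparse, fully observed networks with constant input. Gaitonde and Mossel (2024) learn symmetric Ising models with constant fields to accuracy $\epsilon$ from $\tilde O(\epsilon^{-4}\log N)$ updates per site. They need only an $\ell_1$ bound, whereas we also need (A2). Theorem 1 allows unknown varying input and hidden neurons, and Theorem 2 shows that the cost it pays for each is unavoidable.

For Hawkes processes, Linkerhägner et al. (2026) study the minimal observation time for network recovery. With varying baselines, Mossel and Sridhar (2026) recover the undirected graph of a subcritical excitatory network in time $\log^{100}N$. Their method tolerates unobserved nodes by using ever shorter time windows, which Eq. (1) does not provide, so the two models are not nested. In our model, directions and signs are recovered from $O(\log N)$ bins for fixed $J_{\min}$, with inhibition allowed and no stability condition. Shi and Shah (2026) give a general residual-based test of conditional independence for time series with varying conditional laws.

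### 4.4 Long-range collective modes and remaining limitations

Theorem 1 places no condition on the covariance spectrum. It covers strongly recurrent networks, as well as inputs shared by all neurons, which can produce an eigenvalue of order $N$. Within (A1)–(A3), dominant long-range modes therefore do not prevent reconstruction. This is compatible with the errors reported by Das and Fiete (2020), which involve a mismatch between the generating and fitted models.

We do assume that Eq. (1) holds at the chosen bin size. We make no claim about the mutual-information rule for choosing that size, or about data generated by other neuron models.

The constants are large and have not been optimized. They are exponential in $\lambda$, and the window $w$ is exponential in $d^2$ because Lemma 1 allows every blanket pattern to occur. Sparse firing should concentrate the data on far fewer patterns, but we have not tested the procedure numerically.

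## 5 Conclusion

We determined how accurately kinetic Ising couplings can be inferred from one recording with unknown, time-varying input and weakly connected hidden neurons. For Hölder inputs the minimax error is of order $\sqrt{(\log N)/T}+L^{-2\beta}+\kappa^2$ at any fixed coupling strength, and a polynomial-time procedure attains it. This equips coupling screening with simultaneous finite-sample error control. It also removes the assumptions of stationarity and of absent collective modes.

Two questions remain. The first is whether the same rate holds with constants polynomial in $d$. The second concerns couplings spread over several lags. Two spins at different times can then share a child, so Eq. (4) acquires a correction that depends on the unknown input.
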